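# Quantum Monte Carlo for Economics beyond the Quadratic Speedup: Solving Bellman Equations at a Cost Linear in the Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Monte Carlo (QMC) has been proposed as a way to speed up, quadratically, one sampling step in the deep learning solution of an economic model. We show that a quantum computer can solve the Bellman equation itself at any chosen state. Consider a dynamic choice model with horizon $H$ and logit taste shocks of scale $\tau$. Suppose a rough solution, such as a trained network, has error at most $\Delta\tau$ and one-period residuals at most $\sigma$, where $\sigma\ge\tau$. Our algorithm finds the true value to error $\varepsilon$ with $O(e^{5\Delta}H\sigma/\varepsilon)$ simulator calls, whatever the numbers of states and actions. Earlier quantum bounds grow exponentially with the horizon or grow with the number of states. The factor $H\sigma/\varepsilon$ is optimal, and exponential dependence on $\Delta$ is unavoidable. On a family of $T$-period models the algorithm makes $T^{1+o(1)}$ calls, while every classical algorithm needs superpolynomially many. We apply the method to (a) risk-sensitive stress tests, (b) neoclassical investment, and (c) consumption-saving problems.

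## 1. Introduction

Economists use Monte Carlo simulation to average over futures that are too numerous to list. When agents look ahead, one average is not enough. Today's value depends nonlinearly on an expectation of tomorrow's value, which depends on the day after, and so on. The cost of simulation is then governed by the horizon as much as by the accuracy.

Quantum computers estimate a single expectation with quadratically fewer samples than classical ones (Montanaro, 2015; Kothari and O'Donnell, 2023). Skavysh, Priazhkina, Guala and Bromley (2024) brought this QMC algorithm to bank stress tests and to the deep learning method of Maliar et al. (2021). With $N$ oracle calls, they estimate the loss within one training epoch to error $O(N^{-1})$, or $O(N^{-2/3})$ with their shallow circuit. Two obstacles remain. An accurate loss estimate does not guarantee an accurate solution of the model. And a speedup that is at most quadratic is easily lost to classical parallel hardware, as their benchmark shows.

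We address both obstacles for the Bellman equation with logit taste shocks,

$$
V(s)=\tau\ln\sum_a e^{Q(s,a)/\tau},\qquad Q(s,a)=\mathrm E[u+\beta V(s')\mid s,a]. \tag{1}
$$

Here a simulator draws the utility $u$ and the next state $s'$. Write $H=1/(1-\beta)$ for an infinite horizon, and $H=T$ if the model ends within $T$ periods.

Our main result, Theorem 2, starts from a baseline that is uniformly within $\Delta\tau$ of $Q$. It returns $V(s)$ or $Q(s,a)$ to error $\varepsilon$ with

$$
O\!\left(e^{5\Delta}\,\frac{H\sigma}{\varepsilon}\right)
$$

simulator calls, where $\sigma\ge\tau$ bounds the baseline's one-period residual. The bound has no logarithmic factors. A network therefore has to be trained only to the scale of the taste shocks. Beyond that point, the error of the solution falls as $N^{-1}$.

Theorem 3 shows that $\Omega(H\sigma/\varepsilon)$ calls are needed even when the agent has nothing to choose. For fixed $\Delta$, optimization thus costs only a constant factor more than evaluating a given policy. Theorem 4 shows that the classical cost is at least a power of the horizon whose exponent grows without bound in $\Delta$. The quantum advantage exceeds every polynomial.

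The algorithm does not nest QMC routines. We rewrite the whole Bellman equation as one continued fraction, encode it in a Hermitian operator on the tree of scenarios, and estimate an eigenvalue of that operator.

Section 2 reviews earlier work, and section 3 lists the quantum tools. Section 4 derives the algorithm, and section 5 applies it. Section 6 compares quantum and classical costs. Section 7 discusses limitations, and section 8 concludes. The circuit and the proof of the classical lower bound are in the Appendices.

## 2. Nested Monte Carlo Methods in Economics

Equation (1) is the dynamic discrete choice model of Rust (1987). Taste shocks are also used to smooth the kinks of saving problems (Iskhakov et al., 2017). In machine learning, (1) is known as entropy-regularized planning.

Some classical methods solve (1) at a cost independent of the number of states. Grill et al. (2019) use $\tilde O(\varepsilon^{-4})$ calls and Dam (2026) uses $\tilde O(\varepsilon^{-3})$, both with the discount factor held fixed. Meunier et al. (2025) give a multilevel method.

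On the quantum side, Blanchet et al. (2025) treat one nesting with $\tilde O(1/\varepsilon)$ calls. Sun et al. (2026) treat a fixed number $T$ of nestings with $O(\varepsilon^{-1}\log^{3T+1}(1/\varepsilon))$ calls. Raat et al. (2026) add maximization over actions, again at a cost at least exponential in $T$. These results allow general Lipschitz nonlinearities and need no baseline, so ours does not contain them. Tabular algorithms (Wang et al., 2021; Doriguello, 2026) are polynomial in the horizon, but their cost grows with the number of states. We know of no earlier quantum algorithm for (1) that is polynomial in the horizon and independent of the number of states.

Several ingredients of our proof come from elsewhere:

- Representing means through harmonic means and fixed points comes from operator theory (Kubo and Ando, 1980; Lim and Pálfia, 2012; Pálfia, 2016).
- The zero-energy recursion on a tree underlies quantum formula evaluation (Farhi et al., 2008; Ambainis et al., 2010). It is closely tied to effective resistance (Jeffery and Kimmel, 2017; Apers and Piddock, 2022).
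- Reading a number from a small eigenvalue appears in Ambainis and Kokainis (2017). Kothari and O'Donnell (2023) combine this with successive refinement.
- Subtracting a baseline is reward shaping (Ng et al., 1999).

Zhan et al. (2012) obtained a superpolynomial speedup for Boolean trees. The new step here is an exact continued fraction for a Bellman recursion whose expected length stays proportional to the horizon.

## 3. Quick Summary of the Quantum Tools

A *quantum simulator* is a unitary

$$
|s\rangle|0\rangle\mapsto|s\rangle\sum_\omega a(\omega|s)\,|\omega\rangle,\qquad |a(\omega|s)|^2=P(\omega|s).
$$

The outcome $\omega$ ranges over a finite set and may include any work bits. Running classical simulation code reversibly gives such a unitary. A *call* is one use of the unitary or its inverse, possibly controlled. In a choice model the input includes the action.

A circuit *block-encodes* an operator if it acts as that operator when its ancilla qubits start in, and are projected onto, $|0\rangle$. We use two standard facts.

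**Linear combinations** (Childs and Wiebe, 2012). Block-encodings of $\mathcal M_i/\Lambda_i$, each used once, give a block-encoding of $\sum_i\mathcal M_i/\sum_i\Lambda_i$.

**Eigenvalue estimation** (Kitaev, 1995; Low and Chuang, 2019). Let a circuit block-encode $\mathcal M/\Lambda$, with $\mathcal M$ Hermitian, and let $0<\xi\le\Lambda$. Using the circuit and its inverse $O(\Lambda/\xi)$ times, one can sample from the spectral distribution of $\mathcal M$ in a given state. The sample is accurate to $\xi$ with probability at least $0.9$.

All implied constants below are absolute.

## 4. Quantum Algorithm for Nested Certainty Equivalents

### 4.1 The recursion

Define the certainty equivalent $\mathrm{CE}_p[Z]=p^{-1}\ln \mathrm E[e^{pZ}]$, with $\mathrm{CE}_0=\mathrm E$. A logit choice has $p=1$, and an ordinary expectation has $p=0$.

Consider a countable set of states, some of them terminal. Each nonterminal state $s$ has a known exponent $p=p(s)\in[-1,1]$. Its simulator outcome $\omega$ specifies a reward $r$ and a successor $s'$. Let $W$ vanish at terminal states and elsewhere satisfy

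$$
W(s)=\mathrm{CE}_{p(s)}\big[r+W(s')\mid s\big]. \tag{2}
$$

At a given state, put

$$
X=e^{W(s)},\qquad h=e^{r+W(s')},\qquad y=h/X,\qquad \varphi_p(y)=\int_1^y v^{p-1}\,dv.
$$

Equation (2) says that $\mathrm E[\varphi_p(y)]=0$, and it implies $\mathrm E[y^p]=1$. The probabilities $P^*(\omega|s)=P(\omega|s)\,y^p$ therefore define a Markov chain, which we call the *risk-adjusted chain*.

We assume that numbers $\Delta\ge0$ and $D\ge1$ are known such that:

- **(A1)** $|r|\le\Delta$ and $|W|\le\Delta$ everywhere.
- **(A2)** From every state, the risk-adjusted chain terminates in at most $D$ steps on average.

**Theorem 1.** *Assume (A1) and (A2). For any state $s_0$, any $0<\varepsilon\le1$ and any $0<\eta\le1/3$, a quantum algorithm estimates $W(s_0)$ within $\varepsilon$, with probability at least $1-\eta$, using*

$$
O\!\left(e^{5\Delta}\,\frac D\varepsilon\,\log\frac1\eta\right)\ \text{calls.}
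$$

The rest of this section proves the theorem for a nonterminal $s_0$. The unknown function $W$ and the risk-adjusted chain appear only in the analysis.

### 4.2 From certainty equivalents to a continued fraction

Let $t\sim\mathrm{Beta}(1-p,1+p)$ be independent of $\omega$. For $p=1$ set $t=0$, and for $p=-1$ set $t=1$. Write $m=1-t+ty$.

**Lemma 1.** *For every $y>0$, we have $\mathrm E_t[m^{-2}]=y^{p-1}$ and $\mathrm E_t[(y-1)/m]=\varphi_p(y)$.*

*Proof.* The first identity is immediate for $p=\pm1$. Otherwise substitute $v=ty/m$. Then $1-v=(1-t)/m$ and $dv=y\,dt/m^2$, so

$$
\int_0^1 t^{-p}(1-t)^p\,\frac{dt}{m^2}=y^{p-1}\int_0^1v^{-p}(1-v)^p\,dv.
$$

The second identity follows by integrating the first from $1$ to $y$, because $\partial_y[(y-1)/m]=m^{-2}$. ∎

By Lemma 1 and equation (2), $\mathrm E[y/m]=\mathrm E[1/m]$, where both expectations are over $t$ and $\omega$. Call this common value $\kappa$, and define

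$$
A=\mathrm E\!\left[\frac1{t/X+(1-t)/h}\right]=\kappa X,\qquad
\frac1B=\mathrm E\!\left[\frac1{(1-t)X+th}\right]=\frac\kappa X.
$$

It follows that

$$
\frac1X=\frac1{A+X}+\frac1{B+X}. \tag{3}
$$

Equation (3) expresses $X$ through itself and $h$, using only averages and reciprocals.

We record this as an auxiliary Markov chain. Each vertex $v$ has a potential $Y(v)$, and each move has a weight $g$. Where the table lists two moves, a fair coin selects one. "Draw" means sampling a fresh pair $(t,\omega)$. Each vertex remembers $s$ and any draw on which it depends.

| Vertex | Potential $Y$ | Move (weight) | Move (weight) |
|---|---|---|---|
| $s$ | $1/X$ | to $a_1$ ($1$) | to $b_1$ ($1$) |
| $a_1$ | $(A+X)/2$ | to $s$ ($1$) | draw, to $a_2$ ($1$) |
| $a_2$ | $t/X+(1-t)/h$ | to $\bar s$ ($2t$) | to $\bar s'$ ($2(1-t)e^{-r}$) |
| $\bar s$ | $X$ | to $s$ ($1$) | |
| $b_1$ | $(B+X)/2$ | to $s$ ($1$) | to $b_2$ ($1$) |
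| $b_2$ | $1/B$ | draw, to $b_3$ ($1$) | |
| $b_3$ | $(1-t)X+th$ | to $s$ ($2(1-t)$) | to $s'$ ($2te^{r}$) |

A terminal state has only the vertices $\bar s$ and $s$, both of potential $1$, and the chain stops at $s$. The moves and weights do not involve $W$, and each move needs at most one call.

At every nonterminal vertex,

$$
Y(v)=\mathrm E\!\left[\frac{g}{Y(v')}\,\Big|\,v\right]. \tag{4}
$$

For the first row this is (3). For $a_1$ and $b_2$ it is the definition of $A$ and $B$. The other rows follow by substitution.

Every potential is a mean of values of $X$ and $h$, or the reciprocal of such a mean. Hence

$$
e^{-2\Delta}\le Y\le e^{2\Delta},\qquad 0\le g\le2e^\Delta. \tag{5}
$$

A *round* is a passage from one unbarred state vertex to the next. It takes two or four moves.

By (4), multiplying each transition probability by $g/(Y(v)Y(v'))$ gives another Markov chain, the *flow chain*. The next lemma is the reason the cost does not compound across periods.

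**Lemma 2.** *From any vertex, the expected number of vertices visited by the flow chain, counted with repetition, is at most $L=\lceil36(1+2\Delta)^2D\rceil+4$.*

*Proof.* A round from $s$ either returns to $s$ or advances to $s'$ by one of two routes. Write $d\mathrm P$ for the law of $(t,\omega)$. Multiplying the flow probabilities along each route gives

$$
s\to a_1\to a_2\to\bar s':\qquad \frac1{1+\kappa}\cdot\frac{y\,d\mathrm P}{(1+\kappa)m}\cdot\frac{1-t}m,
$$

$$
s\to b_1\to b_2\to b_3\to s':\qquad \frac\kappa{1+\kappa}\cdot\frac1{1+\kappa}\cdot\frac{d\mathrm P}{\kappa m}\cdot\frac{ty}m.
$$

The sum is $y\,d\mathrm P/((1+\kappa)^2m^2)$. By Lemma 1, a round advances through outcome $\omega$ with probability $P^*(\omega|s)/(1+\kappa)^2$. The successive advances therefore form exactly the risk-adjusted chain, and each takes $(1+\kappa)^2$ rounds on average.

It remains to bound $\kappa=\mathrm E[1/m]$. If $y\ge1$, then $1/m\le1$. If $y<1$, Lemma 1 gives

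$$
\mathrm E_t[1/m]=\frac1{1-y}\int_y^1v^{p-1}\,dv\le\max(1,y^p)\,\frac{|\ln y|}{1-y}\le(1+y^p)(1+|\ln y|).
$$

Since $|\ln y|\le3\Delta$ and $\mathrm E[y^p]=1$, we obtain $1+\kappa\le3(1+2\Delta)$. From an unbarred state vertex, the expected number of moves is thus at most $36(1+2\Delta)^2D$. Any other vertex reaches such a vertex within three moves. ∎

### 4.3 Encoding the continued fraction

Run the auxiliary chain $Z_1=s_0,Z_2,\dots$ with its original probabilities. Let $n_*$ be the index at which it stops, possibly infinite. Write $Y_j=Y(Z_j)$, and let $g_j$ be the weight of the move into $Z_j$. Add a root $Z_0$ whose only move leads to $Z_1$, with weight

$$
g_1=\lambda:=\frac1{900\,e^{3\Delta}L}.
$$

Our Hilbert space consists of sequences $f=(f_0,f_1,\dots)$. Each $f_j$ is a function of the history up to step $j$ and vanishes when $n_*<j$. The norm is $\|f\|^2=\sum_j\mathrm E|f_j|^2$. Let $o=(1,0,0,\dots)$.

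Define a weighted shift and its adjoint by

$$
(\mathcal Sf)_{j+1}=\sqrt{g_{j+1}}\,f_j\,\mathbf 1\{n_*>j\},\qquad
(\mathcal S^\dagger f)_j=\mathrm E\big[\sqrt{g_{j+1}}\,f_{j+1}\mid\text{history to }j\big],
$$

with $(\mathcal Sf)_0=0$. By (5), $\|\mathcal S\|\le\sqrt{2e^\Delta}$. Let $\Pi$ multiply $f_j$ by $\mathbf 1\{n_*=j\}$. For a trial value $z\in[e^{-\Delta},e^\Delta]$, set

$$
\mathcal M_z=\mathcal S+\mathcal S^\dagger-\Pi-\lambda z\,|o\rangle\langle o|.
$$

**Lemma 3.** *Let $x=e^{W(s_0)}$. There is a vector $f$ with $\|f-o\|\le1/30$ and $\mathcal M_zf=\lambda(x-z)\,o$.*

*Proof.* Set $f_0=1$ and, for $1\le j\le n_*$,

$$
f_j=(-1)^{j+1}\sqrt{g_j}\,f_{j-1}/Y_j.
$$

Then $Y_1f_1^2=\lambda x$, and for $j\ge2$,

$$
Y_jf_j^2=Y_{j-1}f_{j-1}^2\cdot\frac{g_j}{Y_{j-1}Y_j}.
$$

The last factor is the likelihood ratio of the flow chain. Hence $\mathrm E[Y_jf_j^2]=\lambda x\Pr_{\rm flow}(n_*\ge j)$, and (5) gives

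$$
\mathrm E[f_j^2]\le\lambda e^{3\Delta}\Pr\nolimits_{\rm flow}(n_*\ge j). \tag{6}
$$

Summing over $j\ge1$ and applying Lemma 2 yields $\|f-o\|^2\le\lambda e^{3\Delta}L=1/900$.

For $j\ge1$ we have $(\mathcal Sf)_j=(-1)^{j+1}Y_jf_j$. There are three cases to check.

- At a nonterminal vertex, (4) gives $(\mathcal S^\dagger f)_j=(-1)^jY_jf_j$, so the two terms cancel.
- At a terminal vertex, $Y_j=1$, and $j$ is odd because rounds have even length. So $(\mathcal Sf)_j=f_j=(\Pi f)_j$.
- At the root, $(\mathcal M_zf)_0=\sqrt\lambda\,f_1-\lambda z=\lambda(x-z)$. ∎

### 4.4 Applying eigenvalue estimation

Suppose we know that $|x-z|\le\delta$, where $\varepsilon e^{-\Delta}<\delta\le e^\Delta$. Put $\mu=\lambda(x-z)$, so that $|\mu|\le\lambda\delta$. We show how to halve $\delta$.

Appendix A truncates the tree and rounds $t$. This gives a Hermitian operator $\tilde{\mathcal M}_z$ and a vector $\tilde f$ with

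$$
\|\tilde f-o\|\le\frac1{30},\qquad\|\tilde{\mathcal M}_z\tilde f-\mu o\|\le\frac{\lambda\delta}{30}. \tag{7}
$$

On an invariant subspace containing $o$, the operator $\tilde{\mathcal M}_z/\Lambda$ has a block-encoding that makes $O(1)$ calls. Here $\Lambda=2\sqrt{2e^\Delta}+1$.

From (7), $\|(\tilde{\mathcal M}_z-\mu)\tilde f\|\le\lambda\delta/15$. Let $\mathcal P$ project onto the part of the spectrum farther than $\lambda\delta/4$ from $\mu$. Then

$$
\|\mathcal Po\|\le\|\mathcal P\tilde f\|+\frac1{30}\le\frac4{15}+\frac1{30}=0.3.
$$

So a spectral sample in the state $o$ lies within $\lambda\delta/4$ of $\mu$ with probability at least $0.91$.

Apply eigenvalue estimation to $o$ with $\xi=\lambda\delta/4$, at a cost of $O(\Lambda/(\lambda\delta))$ calls. With probability at least $0.8$, the output $\hat\mu$ satisfies

$$
|z+\hat\mu/\lambda-x|\le\delta/2.
$$

The complete algorithm is as follows.

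1. Start with $z=1$ and $\delta=e^\Delta$.
2. While $\delta>\varepsilon e^{-\Delta}$, replace $z$ by the median of independent copies of $z+\hat\mu/\lambda$, clip it to $[e^{-\Delta},e^\Delta]$, and halve $\delta$.
3. Return $\ln z$.

At the stage that is $i$ steps before the last, use $O(i+\log(1/\eta))$ copies. By Hoeffding's inequality, that stage fails with probability at most $\eta2^{-i-1}$. If no stage fails, then $|\ln z-W(s_0)|\le e^\Delta|z-x|\le\varepsilon$. The number of calls is

$$
O\!\left(\frac{\Lambda e^\Delta}{\lambda\varepsilon}\sum_{i\ge0}2^{-i}\Big(i+\log\frac1\eta\Big)\right)
=O\!\left(e^{9\Delta/2}(1+\Delta)^2\,\frac D\varepsilon\log\frac1\eta\right).
$$

This proves Theorem 1. ∎

## 5. Applications in Economics

In this section the success probability is $2/3$. A factor $O(\log(1/\eta))$ raises it to $1-\eta$. Values and baselines are zero at terminal states.

### 5.1 Stress testing of banks

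Let $s$ list the balance sheets and the macroeconomic scenario, and let $u$ be one period's credit and fire sale losses. Skavysh et al. (2024) compute the expected total loss. A regulator whose risk aversion $\theta(s)$ varies with the condition of the system would instead compute

$$
V(s)=\mathrm{CE}_{\theta(s)}[u+\beta V(s')\mid s],\qquad|\theta(s)|\le\bar\theta. \tag{8}
$$

**Corollary 1.** *Suppose a known function $V_0$ satisfies $\bar\theta|V-V_0|\le\Delta$ and $\bar\theta|u+\beta V_0(s')-V_0(s)|\le\Delta$. Then $V(s)$ can be estimated within any $\varepsilon\le1/\bar\theta$ using $O(e^{5\Delta}H/(\bar\theta\varepsilon))$ calls.*

*Proof.* Put $W=\bar\theta(V-V_0)$, $p=\theta/\bar\theta$ and $r=\bar\theta(u+\beta V_0(s')-V_0(s))$. Then $W(s)=\mathrm{CE}_p[r+\beta W(s')]$.

Before $s'$, insert a state with exponent $0$ and reward $0$. It moves to $s'$ with probability $\beta$ and otherwise terminates, so its value is $\beta W(s')$. Risk adjustment leaves its probabilities unchanged. Theorem 1 therefore applies with $D=2H+1$. ∎

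### 5.2 Refining deep learning solutions of dynamic models

Return to equation (1), with a finite set of actions at each state. Let $Q_0$ be a baseline that we can evaluate, and define

$$
V_0(s)=\tau\ln\sum_ae^{Q_0(s,a)/\tau},\qquad
\zeta=u+\beta V_0(s')-Q_0(s,a).
$$

The variable $\zeta$ is the sampled Bellman residual. We assume:

- **(B)** $|Q-Q_0|\le\Delta\tau$ and $|\zeta|\le\sigma$ everywhere, where $\Delta$ and $\sigma\ge\tau$ are known.

**Theorem 2.** *Assume (B). For any $0<\varepsilon\le\tau$, a quantum algorithm estimates any given $V(s)$ or $Q(s,a)$ within $\varepsilon$ using $O(e^{5\Delta}H\sigma/\varepsilon)$ simulator calls.*

*Proof.* Using $\zeta/\tau$ as a single reward would put $\sigma/\tau$ in the exponent. We avoid this by spreading it over $K=\lceil\sigma/\tau\rceil$ independent draws. Build a recursion of the form (2) with three kinds of states.

- State $s$ has exponent $1$ and reward $0$. It draws $a$ with probability $e^{(Q_0(s,a)-V_0(s))/\tau}$ and moves to $(s,a,K)$.
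- For $1\le i\le K$, state $(s,a,i)$ has exponent $0$. It calls the simulator at $(s,a)$, collects the reward $\zeta/(K\tau)$, and moves to $(s,a,i-1)$.
- State $(s,a,0)$ has exponent $0$ and reward $0$. With probability $\beta$ it calls the simulator and moves to $s'$. Otherwise it terminates.

Define

$$
W(s)=\frac{V(s)-V_0(s)}\tau,\qquad
W(s,a,i)=\frac iK\cdot\frac{Q(s,a)-Q_0(s,a)}\tau+\Big(1-\frac iK\Big)\beta\,\mathrm E[W(s')\mid s,a].
$$

At $s$, recursion (2) is the first equation in (1). At the other states it follows from the second, which reads

$$
(Q-Q_0)/\tau=\mathrm E[\zeta]/\tau+\beta\,\mathrm E[W(s')].
$$

By (B), $|W(s)|\le\Delta$. Each $W(s,a,i)$ is then a convex combination of numbers bounded by $\Delta$. Rewards are at most $1$ in absolute value. So (A1) holds with $\max(\Delta,1)$.

A period takes $K+2$ steps, and risk adjustment does not change the probability of stopping at $(s,a,0)$. So (A2) holds with $D=(K+2)H\le4H\sigma/\tau$. Apply Theorem 1 at $s$ or at $(s,a,K)$, with accuracy $\varepsilon/\tau$. ∎

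Estimating $Q(s,a)$ for each action gives the optimal choice probabilities at $s$, each within a factor $e^{\pm2\varepsilon/\tau}$.

#### 5.2.1 Neoclassical investment model

Theorem 2 covers the neoclassical model with general preferences, depreciation and number of capital goods, provided investment is chosen from a finite menu with taste shocks and (B) holds.

With logarithmic utility and full depreciation, taste shocks are unnecessary. We can then allow the risk-sensitive preferences of Tallarini (2000) and any simulated productivity process $z(s)$:

$$
V(k,s)=\max_{c+k'=z(s)k^\alpha}\ \ln c+\beta\,\mathrm{CE}_{-\theta}[V(k',s')\mid s].
$$

The case $\theta=0$ is the model benchmarked by Skavysh et al. (2024). Put $R=\alpha/(1-\alpha\beta)$. Substitution gives $k'=\alpha\beta zk^\alpha$ and $V=R\ln k+u(s)+\beta v(s)$, where

$$
u(s)=\ln(1-\alpha\beta)+\beta R\ln(\alpha\beta)+(1+\beta R)\ln z(s),
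$$

$$
v(s)=\mathrm{CE}_{-\theta}[u(s')+\beta v(s')\mid s].
$$

The last equation has the form (8), so Corollary 1 applies.

#### 5.2.2 Consumption-saving problem

With labor income and a borrowing constraint, we let the household choose consumption from a finite menu with taste shocks and apply Theorem 2. The constraint only determines the menu. Adding shock processes makes each call more expensive. For given $\Delta$ and $\sigma$, it does not increase the number of calls.

Without labor income, continuous choice can be handled exactly. Let period utility be $e^{d(s)}c^{1-\gamma}/(1-\gamma)$ with $\gamma>1$, and let savings earn a random gross return $R'$. The first-order condition gives the value $w^{1-\gamma}b(s)^\gamma/(1-\gamma)$ at wealth $w$, where

$$
b=e^{d/\gamma}+q^{1/\gamma},\qquad q(s)=\beta\,\mathrm E[R'^{\,1-\gamma}b(s')^\gamma\mid s],\qquad c/w=e^{d/\gamma}/b.
$$

Take a guess $q_0$ and put $b_0=e^{d/\gamma}+q_0^{1/\gamma}$. Then $W(s)=\gamma\ln(b/b_0)$ and $W(s^+)=\ln(q/q_0)$ satisfy (2) with the following moves.

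- State $s$ has exponent $1/\gamma$ and reward $0$. It terminates with probability $e^{d/\gamma}/b_0$ and otherwise moves to $s^+$.
- State $s^+$ has exponent $1$. It moves to $s'$ with reward $\ln\big(\beta R'^{\,1-\gamma}b_0(s')^\gamma/q_0(s)\big)$.

The risk-adjusted probability of termination is exactly $c/w$. If $c/w\ge1/H$ everywhere, then (A2) holds with $D=2H$. Under (A1), Theorem 1 gives optimal consumption to relative error $O(\varepsilon)$ with $O(e^{5\Delta}H/\varepsilon)$ calls.

## 6. Benchmarking of Quantum and Classical Methods

We first compare Theorem 2 with the best possible quantum algorithm.

**Theorem 3.** *Consider quantum algorithms that estimate $V(s)$ within $\varepsilon$, with probability $2/3$, on all models satisfying (B).*

*(i) For $\Delta=1$, $H>1$, $\sigma\ge\tau$ and $\varepsilon\le\tau/3$, they need $\Omega(H\sigma/\varepsilon)$ calls.*

*(ii) For $\Delta\ge1$, $H=1$, $\sigma=\Delta\tau$ and $\varepsilon=\tau/3$, they need $\Omega(e^{\Delta/2})$ calls.*

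*Proof.* (i) Take one state, one action, $\beta=1-1/H$ and $Q_0=0$. Let $u=\pm\sigma$, with mean either $0$ or $3\varepsilon/H$. The value is then $0$ or $3\varepsilon$, so (B) holds and the algorithm must distinguish the two models.

The two simulators can be one-qubit rotations whose angles differ by $\frac12\arcsin(3\varepsilon/(H\sigma))$. After $N$ calls, the final states differ in norm by $O(N\varepsilon/(H\sigma))$. Distinguishing them requires a difference of $\Omega(1)$.

(ii) Take one period, $n=\lfloor e^\Delta-1\rfloor$ actions and $Q_0=0$. Either all utilities are zero, or exactly one equals $\Delta\tau$. The two values differ by $\tau\ln(1+(e^\Delta-1)/n)\ge\tau\ln2>2\varepsilon$. This is unstructured search, which needs $\Omega(\sqrt n)$ calls (Bennett et al., 1997). ∎

We next compare with all classical algorithms, including those that train networks or use multilevel sampling.

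**Theorem 4.** *Let $k\ge2$ be an integer, let $\Delta=6k\lceil32\ln(2k)\rceil+6$, and let $T\ge3\Delta$. There is a family of models with at most $T$ periods, at most two actions per state, and $\beta=\tau=1$. They satisfy (B) with a common baseline and $\sigma=\Delta$. On this family, estimating $V(s_0)$ within $1$ with probability $2/3$ takes $O(\Delta e^{5\Delta}T)$ quantum calls. Every randomized classical algorithm needs at least*

$$
\frac13\Big(\frac T{410\,k}\Big)^{k/4}
$$

*calls in expectation on some member of the family.*

The quantum bound is Theorem 2, and the classical bound is proved in Appendix B.

For fixed $k$, the quantum cost is linear in $T$ and the classical cost grows at least as $T^{k/4}$. The speedup is more than quadratic once $k>8$. Taking $k=\lfloor\ln T/(\ln\ln T)^2\rfloor$ gives $\Delta=O(\ln T/\ln\ln T)$. The two costs are then

$$
T^{1+o(1)}\ \ \text{(quantum)}\qquad\text{and}\qquad T^{\Omega(\ln T/(\ln\ln T)^2)}\ \ \text{(classical)}.
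$$

Since the bound counts total calls, no polynomial number of classical processors can close this gap.

## 7. Discussion: Limitations and Future Directions

**Hard maxima.** Theorem 2 solves the model with taste shocks. It does not solve the unsmoothed borrowing-constrained model of Skavysh et al. (2024). Sending $\tau$ to zero with a fixed baseline makes $\Delta$ diverge, and Theorem 3(ii) shows that this loss cannot be avoided in general. We do not know whether concavity alone permits a cost polynomial in the horizon.

**The baseline.** Assumption (B) is uniform over states, and a small average training loss does not certify it. For a bounded discounted model, the contraction property shows that $\sup_{s,a}|\mathrm E[\zeta]|\le(1-\beta)\Delta\tau$ implies its first part. Unbounded shocks generally have to be truncated. Without a network, one may take $Q_0=0$ and $\Delta=\sup|Q|/\tau$.

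**The output.** The algorithm treats one decision maker at one state. It does not return a global value function or compute market-clearing prices.

**Physical time.** Our comparisons count calls to a black-box simulator, and the hard family is artificial. The other gates are polynomial in number (Appendix A). However, the constants are large, the baseline must be evaluated coherently at each step, and the circuits require fault tolerance. We have run no simulations and make no claim about a crossover time on hardware.

## 8. Conclusion

A Bellman equation with logit choices or risk-sensitive preferences can be written exactly as a continued fraction and solved by eigenvalue estimation. For logit models with a baseline accurate to a fixed multiple of the taste shock scale, the cost is $\Theta(H\sigma/\varepsilon)$ calls on any state space. The guarantee concerns the solution of the model, and the advantage over classical simulation can be superpolynomial.

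## Appendix A. Decomposing $\mathcal M_z$

**Truncation.** By Lemma 2 and Markov's inequality, the flow chain makes $2L$ further moves from any vertex with probability at most $1/2$. Put $J=2Li$ for an integer $i$. The Markov property gives $\Pr_{\rm flow}(n_*>J)\le2^{-i}$.

Compress $\mathcal M_z$ to the levels $j\le J$, and let $\tilde f$ be the restriction of $f$ to those levels. Clearly $\|\tilde f-o\|\le1/30$. The equation in Lemma 3 loses only the term $(\mathcal S^\dagger f)_J$. By (6), the norm of this term is at most $\nu:=\sqrt{2e^\Delta2^{-i}}$.

**Rounding.** Round $t$ to $i$ bits in the weights. Each $g$ changes by at most $2e^\Delta2^{-i}$, so each $\sqrt g$ changes by at most $\nu$. The operator changes by at most $2\nu$ in norm. Since $\|\tilde f\|\le2$, the total residual is at most $5\nu$.

A choice of $i=O(\Delta+\log(2D/\varepsilon))$ makes $5\nu\le\lambda\delta/60$. Computing the rotation angles below to $O(i)$ bits adds at most another $\lambda\delta/60$. This proves (7).

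The variable $t$ affects no later transition probability. Functions that depend on the draws of $t$ only through their rounded values therefore form an invariant subspace, and it contains $o$. We work in this subspace and write $\tilde{\mathcal S}$ for the truncated, rounded shift.

**The circuit.** Use a counter $j\in\{0,\dots,J\}$ and $J$ registers of $w$ qubits each. Register $j$ holds the coin, the draws, the vertex and the weight of move $j$. Let $a(\pi)$ be the amplitude with which a history $\pi$ is prepared, so that $|a(\pi)|^2$ is its probability. The map

$$
f\mapsto\sum_j\sum_\pi a(\pi)f_j(\pi)\,|j\rangle|\pi\rangle|0\cdots0\rangle
$$

is an isometry that sends $o$ to the all-zero state. Consider the following circuit.

1. Raise a flag unless $j<J$, vertex $j$ is nonterminal, and register $j+1$ is blank.
2. Prepare the next move in register $j+1$, controlled on register $j$. This takes at most one call.
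3. Rotate an ancilla so that its $|0\rangle$ amplitude is $\sqrt{g_{j+1}/(2e^\Delta)}$.
4. Increase the counter modulo $J+1$.

With the flag and the ancilla projected onto $|0\rangle$, the circuit acts on the image of the isometry as $\tilde{\mathcal S}/\sqrt{2e^\Delta}$. Its inverse applies the same weight, undoes the last preparation, and projects that register onto the blank state. This takes the conditional expectation over the last move, so the inverse acts as $\tilde{\mathcal S}^\dagger/\sqrt{2e^\Delta}$. Both preserve the image.

The diagonal part of $\tilde{\mathcal M}_z$ has norm at most $1$ and needs one controlled rotation. A linear combination of the three circuits gives the required block-encoding, with $\Lambda=2\sqrt{2e^\Delta}+1$.

**Resources.** The registers occupy $O(Jw)$ qubits, where $J=O\big((1+\Delta)^2D(\Delta+\log(2D/\varepsilon))\big)$. Besides its calls, each use of the block-encoding needs $O(Jw)$ controlled swaps to address two registers, arithmetic on those registers, and the preparation of $t$. Preparing $t$ never needs a call. In Theorem 2 it needs only Hadamard gates, since $t$ is uniform for $p=0$ and zero for $p=1$. There, each use also evaluates $Q_0$ on the actions of $O(1)$ states.

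## Appendix B. Proof of the classical lower bound

Put

$$
\rho=\lceil32\ln(2k)\rceil\ge45,\qquad d=\big\lfloor\sqrt{T/(18k\rho)}\big\rfloor\ge1,\qquad n=16\rho d^2,\qquad M=\rho d.
$$

### B.1 One block

A *block* is a tree with $n+1$ periods. In each of the first $n$ periods, the agent picks one of two actions and receives utility $-\ln2$. Nature then tosses a fair coin. A choice vertex therefore applies $\mathrm{CE}_1$, with equal weights, to the values of its two children. A nature vertex takes their mean.

The last period has one action, zero utility and $M$ equally likely outcomes. These outcomes are the leaves.

We define two types of $0/1$ labelling of the leaves.

- In **type 1**, the two edges below every choice vertex in the first $n$ periods carry the signs $+1$ and $-1$, in some order.
- In **type 0**, the signs are instead on the two edges below every coin toss.

Let $\Sigma_v$ be the sum of the signs on the path to a last-period vertex $v$. In both types, the $M$ children of $v$ receive the thresholds $M+1,\dots,2M$ in some order. A leaf has label $1$ exactly when $\Sigma_v$ is at least its threshold.

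Let $\phi(\Sigma)$ be the fraction of thresholds that are at most $\Sigma$. Suppose that leaves labelled $0$ and $1$ are worth $c$ and $c+\Gamma$, with $\Gamma\ge0$. Then $v$ is worth $c+\Gamma\phi(\Sigma_v)$.

By backward induction, the value of an earlier vertex depends only on its depth and its partial sum. The two children of an unsigned vertex thus have equal values. Writing $\Sigma$ for a sum of $n$ independent fair signs, the root is worth

$$
c+\ln\mathrm E\,e^{\Gamma\phi(\Sigma)}\ \ \text{(type 1)},\qquad c+\Gamma\,\mathrm E\,\phi(\Sigma)\ \ \text{(type 0)}. \tag{9}
$$

Hoeffding's inequality gives

$$
\mathrm E\,\phi(\Sigma)\le\Pr(\Sigma>M)\le e^{-M^2/(2n)}=e^{-\rho/32}\le\frac1{2k}.
$$

For a bound in the other direction, split $\Sigma$ into $\rho$ sums $\Sigma'$ of $16d^2$ signs each. Since $\mathrm E\,\Sigma'^4\le3(\mathrm E\,\Sigma'^2)^2$, the Paley–Zygmund inequality gives $\Pr(\Sigma'^2\ge4d^2)\ge3/16$. By symmetry, $\Pr(\Sigma'\ge2d)\ge3/32$. Hence

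$$
\Pr(\phi(\Sigma)=1)=\Pr(\Sigma\ge2M)\ge(3/32)^\rho\ge e^{-3\rho}.
$$

The first value in (9) therefore exceeds the second by at least

$$
\Big(1-\frac1{2k}\Big)\Gamma-3\rho. \tag{10}
$$

This is positive for large $\Gamma$, so no labelling has both types. Let $G$ be the partial Boolean function that returns the type of a labelling.

### B.2 Stacking blocks

Stack $k$ levels of blocks, so that each leaf is the root of a block on the next level. After the last level, add one single-action period that pays $\Delta x_\ell$ at leaf $\ell$. The bits $x_\ell$ are hidden, and everything else is known. A classical call thus reveals at most one bit. The horizon is $k(n+1)+1\le18k\rho d^2\le T$.

Take $Q_0=-\ln2$ at two-action states and $Q_0=0$ elsewhere. Then $V_0=0$, $0\le Q-Q_0\le\Delta$ and $|\zeta|\le\Delta$, so (B) holds.

Let $x$ range over the domain of the $k$-fold composition $G^k$. By (9), the value at the root is one of two fixed numbers, selected by $G^k(x)$. Iterating (10) from $\Gamma=\Delta$, the gap stays positive and ends at no less than

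$$
\Big(1-\frac1{2k}\Big)^k\Delta-3k\rho\ge\frac\Delta2-3k\rho=3.
$$

An estimate within $1$ therefore determines $G^k(x)$.

### B.3 Counting queries

For a partial Boolean function $F$, let $C(F)$ be the least worst-case expected number of queries needed to compute $F$ with error at most $1/3$. We show that

$$
C(F\circ G)\ge\frac{\sqrt M}4\,C(F). \tag{11}
$$

The argument is a simulation in the style of Ben-David and Kothari (2018) and Gavinsky et al. (2019).

Given an input $(z_i)$ of $F$, run an algorithm for $F\circ G$ on independent random blocks, where block $i$ has type $z_i$. All sign orders and threshold orders are uniform and independent. We answer the algorithm's queries while reading as few of the $z_i$ as possible.

For each block, generate one labelling of each type, revealing only what the queries require. In each copy, a path collects one sign per period. A new path leaves the union of earlier paths in some period, and we treat its signs as follows.

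- In earlier periods they are already fixed.
- In that period, we draw the sign in each copy from its conditional law.
- In later periods they are fresh fair signs in both copies, and we use the same ones.

We also use the same thresholds in both copies. Each copy then has its correct distribution.

Each query creates at most one single-period segment on which the copies differ. Put $q=\lfloor\sqrt M\rfloor$. During the first $q$ queries to a block, the two sums on any explored path differ by at most $2q$. Given everything revealed so far, a new leaf's threshold is uniform over at least $M-q$ values. Its two labels therefore differ with probability at most $2q/(M-q)$.

While the two labels agree, return the common label without reading $z_i$. At the first disagreement, or at query $q+1$ to the block, read $z_i$. From then on use only the copy of type $z_i$. The answers have exactly the required distribution, so the simulation computes $F$ with error at most $1/3$.

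The expected number of bits read is at most the expected number of queries multiplied by

$$
\frac{2q}{M-q}+\frac1q\le\frac8{3\sqrt M}+\frac4{3\sqrt M}=\frac4{\sqrt M},
$$

where we used $M\ge16$. This proves (11).

Computing a single bit with error at most $1/3$ takes at least $1/3$ of a query on average. Hence $C(G^k)\ge\frac13(\sqrt M/4)^k$. Finally, $d\ge\frac12\sqrt{T/(18k\rho)}$ and $\rho\ge45$ give

$$
\Big(\frac{\sqrt M}4\Big)^4=\frac{\rho^2d^2}{256}\ge\frac{\rho T}{18432\,k}\ge\frac T{410\,k}.
$$

This completes the proof of Theorem 4. ∎
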